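\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CG}{\mathfrak{C}}
\newcommand{\DG}{\mathfrak{D}}
\newcommand{\AG}{\mathfrak{A}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
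\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[Stable rationality of quotients]{Stable rationality of quotients of del~Pezzo surfaces of degree 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a del Pezzo surface of degree $2$ over a field $\ka$ of characteristic zero, and let $G$ be a Galois-invariant group of geometric automorphisms of $X$. With no assumption on rational points, we show that $X/G$ is $\ka$-rational unless $G$ has one of thirteen types. For each type we decide whether $X/G$ can be pointless, can have points without being stably $\ka$-rational, and can be stably $\ka$-rational without being $\ka$-rational.

For nontrivial $G$ we prove that $X/G$ is stably $\ka$-rational if and only if its smooth model has a $\ka$-point and $H^1(\ka',\Pic)=0$ for all finite extensions $\ka'/\ka$. Among the quotients we find a stably rational minimal del Pezzo surface of degree $2$ over $\Q$.
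\end{abstract}

\maketitle

\section{Introduction}

Let $\ka$ be a field of characteristic zero and $\Gamma=\Gal(\kka/\ka)$. A variety $S$ is \textit{$\ka$-rational} if it is birational over $\ka$ to a projective space, and \textit{stably $\ka$-rational} if $S\times\Pro^n$ is $\ka$-rational for some $n$. We call $S$ \textit{pointless} if its smooth projective models have no $\ka$-points. This paper is about these properties for quotients of del Pezzo surfaces of degree $2$. The first one is governed by Iskovskikh's criterion.

\begin{theorem}[{\cite[Chapter 4]{Isk96}}]
\label{ratcrit}
A minimal geometrically rational surface $S$ is $\ka$-rational exactly when $S(\ka)\neq\varnothing$ and $K_S^2\geqslant5$.
\end{theorem}

Trepalin applied this criterion to quotients of del Pezzo surfaces of all degrees \cite{Tr16,Tr18a,Tr18b,Tr19}, assuming that rational points exist. For quotients of pointless surfaces of degree $9$ see \cite{Tr21}.

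A del Pezzo surface $X$ of degree $2$ is given in $\Pro(1:1:1:2)$ by
$$
t^2=F(x,y,z),
$$
where $F=0$ is a smooth quartic. An involution of $\XX=X\otimes\kka$ other than the Geiser involution $\gamma\colon t\mapsto -t$ acts in suitable coordinates as $(x:y:-z:t)$ or as $(x:y:-z:-t)$. It is said to have \textit{type $1$} or \textit{type $2$} respectively. Those of type $1$ fix a curve, and those of type $2$ do not. Table~\ref{table} lists thirteen types of subgroups of $\Aut(\XX)$. The first eleven are numbered as in \cite{Tr18b}.

\begin{table}[ht]
\caption{}\label{table}
\begin{tabular}{|c|c|l|c|c|c|}
\hline
Type & Group & Generators & (P) & (N) & (S)\\
\hline
(1) & trivial & & $+$ & $+$ & $+$\\
(2) & $\CG_2$ & an involution of type $1$ & $+$ & $+$ & $+$\\
(3) & $\CG_2$ & an involution of type $2$ & $-$ & $+$ & $+$\\
(4) & $\CG_3$ & $(\omega x:\omega^2y:z:t)$ & $+$ & $+$ & $+$\\
(5) & $\CG_4$ & $(\ii x:-\ii y:z:t)$ & $+$ & $+$ & $-$\\
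(6) & $\CG_4$ & $(\ii x:-\ii y:z:-t)$ & $+$ & $+$ & $-$\\
(7) & $\CG_2^2$ & involutions of type $2$ & $*$ & $+$ & $-$\\
(8) & $\SG_3$ & involutions of type $2$ & $-$ & $+$ & $+$\\
(9) & $\DG_8$ & involutions of type $2$ & $-$ & $+$ & $-$\\
(10) & $Q_8$ & elements as in (5) & $-$ & $+$ & $*$\\
(11) & $Q_8$ & elements as in (6) & $-$ & $+$ & $-$\\
(12) & $\CG_2^2$ & involutions of type $1$ & $+$ & $-$ & $-$\\
(13) & $\AG_4$ & & $+$ & $-$ & $-$\\
\hline
\end{tabular}
\end{table}

\begin{theorem}[{\cite[Theorem 1.6, Proposition 4.2, Section 6]{Tr18b}}]
\label{Trepalin}
Let $G\subset\Aut_{\ka}(X)$, and suppose that $X/G$ has a smooth $\ka$-point. If $X/G$ is not $\ka$-rational, then $G$ has one of the types $(1)$--$(11)$. Each of these types does occur for some $\ka$ and $X$.
\end{theorem}

We remove both assumptions of this theorem. Nothing is required of rational points, and $G$ is any $\Gamma$-invariant subgroup of $\Aut(\XX)$, which is enough for $X/G$ to be defined over $\ka$. We call $G$ \textit{constant} if $G\subset\Aut_{\ka}(X)$. We also settle the question of stable rationality for these quotients.

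A stably $\ka$-rational surface is not pointless, and its smooth projective models $S$ satisfy the birationally invariant condition
\begin{equation}
\tag{H1}
H^1\big(\ka',\Pic(\overline S)\big)=0\quad\text{for all finite extensions }\ka'/\ka .
\end{equation}
The converse for geometrically rational surfaces is a conjecture going back to Colliot-Th\'el\`ene and Sansuc (see \cite{TY18}). It is known in degree $4$.

\begin{theorem}
\label{known}
\textup{(i) (\cite{BCSS85})} If $P\in\ka[x]$ is an irreducible cubic whose discriminant $a$ is not a square, then the surface $y^2-az^2=P(x)$ is stably $\ka$-rational and not $\ka$-rational.

\textup{(ii) (\cite[Corollary 1.2]{TZ26})} A del Pezzo surface of degree $4$ that has a $\ka$-point and satisfies \textup{(H1)} is stably $\ka$-rational.
\end{theorem}

A surface that is not $\ka$-rational has exactly one of the following properties:
\begin{itemize}
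\item[(P)] it is pointless;
\item[(N)] it is neither pointless nor stably $\ka$-rational;
\item[(S)] it is stably $\ka$-rational but not $\ka$-rational.
\end{itemize}
Our main results are the next two theorems.

\begin{theorem}
\label{main}
Let $X$ be a del Pezzo surface of degree $2$ over a field $\ka$ of characteristic zero, and let $G\subset\Aut(\XX)$ be a $\Gamma$-invariant subgroup. If $G$ is not in Table~\ref{table}, then $X/G$ is $\ka$-rational.

For the groups in the table, the last three columns show which of the properties \textup{(P)}, \textup{(N)}, \textup{(S)} the quotient can have. The sign $+$ means that the property occurs for some $\ka$, $X$ and constant $G$. The sign $*$ means that it occurs, but only for non-constant $G$. The sign $-$ means that it never occurs.
\end{theorem}

\begin{theorem}
\label{criterion}
Let $X$ and $G$ be as in Theorem~\ref{main}, with $G$ nontrivial. Then $X/G$ is stably $\ka$-rational if and only if it is not pointless and satisfies \textup{(H1)}.
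\end{theorem}

As far as we know, all surfaces previously shown to have property (S) are birational to del Pezzo surfaces of degree $4$. Types $(3)$ and $(8)$ lead outside this class.

\begin{theorem}
\label{newsurfaces}
The conic bundle
\begin{equation}
\label{newCB}
y^2+3z^2=(3x^2-1)^3+2
\end{equation}
and the del Pezzo surface of degree $2$
\begin{equation}
\label{newDP}
t^2=(6z^2+3y^2+12xy-7x^2)^2-21(y^4+6x^2y^2+8x^3y-3x^4)
\end{equation}
are stably $\Q$-rational. Neither is birational over $\Q$ to a smooth projective surface with $K^2\geqslant3$. In particular, they are not $\Q$-rational, and \eqref{newDP} is minimal.
\end{theorem}

\begin{remark}
Theorem~\ref{known} comes from the rationality of certain torsors. For conic bundles with six singular fibres, universal torsors with a point need not even be retract rational \cite{STZ26}. We use a different construction, which applies Theorem~\ref{known}(ii) over a function field.

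We do not prove Theorem~\ref{criterion} for trivial $G$. That case is the conjecture above for all del Pezzo surfaces of degree $2$, and it remains open.
\end{remark}

The paper is organized as follows. Section~2 collects facts on conic bundles and condition (H1). Section~3 proves a stable rationality criterion for one class of conic bundles with six singular fibres. Section~4 gives birational models of all quotients and proves Theorem~\ref{criterion}. Section~5 contains the examples that complete the proofs of Theorems~\ref{main} and~\ref{newsurfaces}.

\begin{notation}
We write $S\approx S'$ for birational equivalence over $\ka$, and $(a,b)$ for the Brauer class of the conic $y^2-az^2=b$. The groups $\CG_n$, $\DG_n$, $Q_8$ are cyclic, dihedral and quaternion of the indicated order, and $\SG_n$, $\AG_n$ are symmetric and alternating. The numbers $\ii$ and $\omega$ are primitive roots of unity of orders $4$ and $3$. We put $\GG=G\rtimes\Gamma$, so that $\ka(X/G)=\kka(X)^{\GG}$.
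\end{notation}

\section{Preliminaries}

\subsection{Points and condition (H1)}

By the Lang--Nishimura lemma, a projective variety has a $\ka$-point if it receives a rational map from a variety with a smooth $\ka$-point. So a surface with a smooth $\ka$-point is not pointless, and a surface dominating a pointless surface is pointless.

The next theorem is part of a computer classification by Tschinkel and Yang. We use it only in Lemma~\ref{type3}.

\begin{theorem}[{\cite[Sections 2 and 3]{TY18}}]
\label{TY}
Let $Y$ be a minimal del Pezzo surface that has a $\ka$-point and satisfies \textup{(H1)}. Then $K_Y^2\neq3$. If $K_Y^2=2$ and $Y$ has no conic bundle structure, then every $\Gamma$-orbit of $(-1)$-curves has length at least $6$.
\end{theorem}

\subsection{Conic bundles}

All conic bundles below have base $\Pro^1_{\ka}$. A conic bundle $S$ is determined birationally by the class $\alpha\in\Br(\ka(x))$ of its generic fibre. Let $r(S)$ be the number of singular geometric fibres of a relatively minimal model, which then has $K^2=8-r(S)$. These fibres lie over the points where $\alpha$ has a nontrivial residue. Their components are defined over the quadratic extensions given by the residues.

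\begin{theorem}[{\cite[Theorem 2.6, Chapter 4]{Isk96}}]
\label{CBrat}
A conic bundle $S$ is $\ka$-rational if and only if it is not pointless and $r(S)\leqslant3$. If $r(S)=6$, then $S$ is not birational to a smooth projective surface with $K^2\geqslant3$.
\end{theorem}

Let $S$ be relatively minimal, and let $\Gamma_S$ be the group of permutations that $\Gamma$ induces on the components of the singular fibres. An element \textit{flips} a fibre if it interchanges its two components. A subgroup flips a fibre if one of its elements does.

For $\Pi\subset\Gamma_S$ let $O_1,\ldots,O_m$ be the $\Pi$-orbits of fibres flipped by $\Pi$. Let $\chi_j\colon\Pi\to\{\pm1\}$ be the sign of the action on the $2|O_j|$ components of the fibres in $O_j$. This character corresponds to the norm of the residue. We have $\chi_1\cdots\chi_m=1$ by Faddeev's reciprocity law. Over the field fixed by $\Pi$, the group $H^1(\,\cdot\,,\Pic(\overline S))$ is
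$$
\big\{(e_j)\in\F_2^m\ :\ \textstyle\prod\chi_j^{e_j}=1\big\}\big/\langle(1,\ldots,1)\rangle ,
$$
see \cite[Section 7.1]{Sk01}. Thus (H1) says that, for every $\Pi$, no proper nonempty subfamily of $\chi_1,\ldots,\chi_m$ has trivial product.

\begin{lemma}
\label{Sylow}
If $S$ satisfies \textup{(H1)}, then a $2$-subgroup of $\Gamma_S$ flips at most three fibres.
\end{lemma}

\begin{proof}
Suppose that $\Pi$ is a minimal $2$-subgroup flipping at least four fibres. If $|O_j|\geqslant4$, take a maximal subgroup containing the stabilizer of a fibre in $O_j$. It is normal, so it contains the stabilizers of all fibres in $O_j$ and flips all of them. This contradicts minimality. Hence $|O_j|\leqslant2$ for all $j$. So $m\geqslant2$, and every $\chi_j$ is nontrivial.

If $|O_j|=2$, then $\Pi$ acts on the four components as a transitive $2$-group containing an odd permutation. So some $g\in\Pi$ acts as a $4$-cycle. Its square flips both fibres and lies in every subgroup of index $2$. If $|O_j|=1$, the fibre is flipped by the kernel of every quadratic character other than $\chi_j$.

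If there is an orbit $O_i$ of length $2$, put $\chi=\chi_i$. Otherwise $m\geqslant4$, and we put $\chi=\chi_1\chi_2$. In both cases (H1) and $\sum|O_j|\geqslant4$ imply that $\chi$ is nontrivial and differs from every $\chi_j$ with $|O_j|=1$. So $\ker\chi$ flips the same fibres as $\Pi$, a contradiction.
\end{proof}

\begin{corollary}
\label{orbits}
Let $S$ satisfy \textup{(H1)}. If $r(S)=4$, then the $\Gamma$-orbits of singular fibres have lengths $1$ and $3$. If $r(S)=6$, then at most one singular fibre is defined over $\ka$.
\end{corollary}

\begin{proof}
Take a fibre in an orbit of length $2^an$ with $n$ odd. A Sylow $2$-subgroup of its stabilizer flips it. So a Sylow $2$-subgroup of $\Gamma_S$ flips at least $2^a$ fibres of this orbit. By Lemma~\ref{Sylow} the sum of the numbers $2^a$ over all orbits is at most $3$. Both claims follow.
\end{proof}

The next lemma is essentially contained in \cite{KST89}.

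\begin{lemma}
\label{four}
A conic bundle $S$ with $r(S)\leqslant4$ that is not pointless and satisfies \textup{(H1)} is stably $\ka$-rational.
\end{lemma}

\begin{proof}
By Theorem~\ref{CBrat} and Corollary~\ref{orbits} we may assume that the singular fibres lie over $\infty$ and over the roots of an irreducible cubic $P$. Let $a$ be the discriminant of $P$, and let $\eps\in K=\ka[x]/(P)$ be the residue of $\alpha$ at $P$.

The subgroup of $\Gamma_S$ preserving every fibre is a normal $2$-subgroup. If it flipped one of the three conjugate fibres, it would flip all three, and a Sylow $2$-subgroup would flip four fibres. So $\eps$ is a square in the splitting field $K(\sqrt a)$ of $P$, though not in $K$. Hence $a$ is not a square and $\eps\equiv a$ modulo squares.

By reciprocity $\alpha-(a,P)$ is unramified, so it lies in $\Br(\ka)$. Over $\ka(\sqrt a)$ the fibre at $\infty$ has a smooth rational point, so this constant class is split by $\ka(\sqrt a)$. Thus $\alpha=(a,cP)$ with $c\in\ka^*$, and Theorem~\ref{known}(i) applies.
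\end{proof}

\begin{lemma}
\label{section}
Let $S$ be a surface and $G\subset\Aut(\overline S)$ a finite $\Gamma$-invariant group. Suppose that a $G$-equivariant fibration $S\dashrightarrow\Pro^1_{\ka}$ into curves of genus $0$ has a $\GG$-invariant section. Then $S/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
The generic fibre of $S/G\dashrightarrow\Pro^1_{\ka}/G\cong\Pro^1_{\ka}$ has genus $0$, and the image of the section is a rational point on it.
\end{proof}

\section{A conic bundle with six singular fibres}
\label{sixsection}

Let $q,q'$ be coprime binary quadratic forms and $Q,Q'$ ternary quadratic forms over $\ka$. In this section we study the conic bundle
\begin{equation}
\label{special}
S=\{q'(u)\,Q(v)=q(u)\,Q'(v)\}\subset\Pro^1_u\times\Pro^2_v,
\end{equation}
assuming that $r(S)=6$. It is the pull-back of the pencil $Q-\theta Q'$ under the double cover $\theta=q/q'$.

The sextic $\det(q'Q-qQ')$ has six distinct roots, so $S$ is smooth and relatively minimal. Changing the basis of the pencil, we may assume that $Q'$ is nondegenerate. Then the cubic $\det(Q-\theta Q')$ has distinct roots $\theta_1,\theta_2,\theta_3$, and the forms $q-\theta_iq'$ are nondegenerate. Let $D$ be the discriminant of this cubic, $L$ its splitting field, and $K=\ka[\theta]/(\det(Q-\theta Q'))$. Over $K$ we can write
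$$
Q-\theta Q'\cong c\,\langle1,-\eps,0\rangle,\qquad q-\theta q'\cong c'\langle1,-\delta\rangle,\qquad c,c',\eps,\delta\in K^*.
$$
An index $i$ denotes the value at $\theta_i$. Reciprocity for the pencil shows that $\eps_1\eps_2\eps_3$ is a square in $\ka$.

\begin{proposition}
\label{six}
If $S(\ka)\neq\varnothing$, the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is stably $\ka$-rational;
\item[(b)] $S$ satisfies \textup{(H1)};
\item[(c)] $\Gal(L/\ka)\cong\SG_3$, and $\eps\delta D$ is a square in $K$.
\end{itemize}
\end{proposition}

We already know that (a) implies (b).

\begin{lemma}
Condition \textup{(b)} implies condition \textup{(c)}.
\end{lemma}

\begin{proof}
We have $\Gamma_S=\Gal\big(\ka(\theta_i,\sqrt{\eps_i},\sqrt{\delta_i}:i=1,2,3)/\ka\big)$. An element flips a fibre over $\theta_i$ exactly when it fixes $\theta_i$ and $\sqrt{\delta_i}$ and negates $\sqrt{\eps_i}$. It then flips both fibres over $\theta_i$.

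By Lemma~\ref{Sylow}, a Sylow $2$-subgroup flips at most one of the three pairs of fibres. Each pair is flipped by some Sylow $2$-subgroup. Hence $\Gamma_S$ is transitive on the $\theta_i$. Moreover, the normal $2$-subgroup $\Gamma_0$ fixing $L$ flips no fibre, since otherwise it would flip all six.

Let $g$ flip the fibres over $\theta_3$. Then $g\notin\Gamma_0$, so $g$ interchanges $\theta_1$ and $\theta_2$, and $\Gal(L/\ka)\cong\SG_3$. As $g$ fixes $\sqrt{\eps_1}\sqrt{\eps_2}\sqrt{\eps_3}$, it negates $\sqrt{\eps_1}\sqrt{\eps_2}$. So $g^2\in\Gamma_0$ negates $\sqrt{\eps_1}$.

The group of sign changes that $\Gamma_0$ induces on $(\sqrt{\eps_1},\sqrt{\delta_1})$ does not contain $(-,+)$. It is therefore generated by $(-,-)$, and $\sqrt{\eps_1\delta_1}\in L$. By transitivity $\sqrt{\eps_3\delta_3}\in L=\ka(\theta_3,\sqrt D)$. This root is negated by $g$, so it is not in $\ka(\theta_3)$. Thus $\eps_3\delta_3D$ is a square in $\ka(\theta_3)$.
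\end{proof}

From now on assume (c). For a field $E\supset\ka$ and $s\in E^*$ put
$$
W_s=\{Q(v)=s\,q(u),\ \ Q'(v)=s\,q'(u)\}\subset\Pro^4_E .
$$
The determinant of this pencil of quadrics is $s^2\det(Q-\theta Q')\det(q-\theta q')$. It has five distinct zeros on $\Pro^1$, so $W_s$ is a del Pezzo surface of degree $4$.

\begin{lemma}
\label{twists}
Let $\ka$ be algebraically closed in $E$. Then $W_s(E)\neq\varnothing$ if and only if $(\eps_1,sc_1c_1')=0$ in $\Br(EL)$. In this case $W_s$ is stably $E$-rational.
\end{lemma}

\begin{proof}
The quadric $R_i$ of the pencil with parameter $\theta_i$ is a cone over the quadric surface with form $c_i\langle1,-\eps_i\rangle\perp-sc_i'\langle1,-\delta_i\rangle$. Its vertex is not on $W_s$. Since $\eps_1\delta_1$ is a square in $L$, the form for $i=1$ is similar over $EL$ to the norm form of $(\eps_1,sc_1c_1')$. A point of $W_s$ makes this form isotropic, so the class vanishes.

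Conversely, suppose that the class vanishes. Then over $EL$ the quadric $R_1$ is a cone over $\Pro^1\times\Pro^1$. Choose one of its two pencils of planes. Conjugation in the quadratic extension $EL/E(\theta_3)$ gives a pencil of planes on $R_2$. Each point of $W_s=R_1\cap R_2$ lies on exactly one plane of each pencil. This defines a morphism over $E(\theta_3)$ to the Weil restriction,
$$
W_s\longrightarrow \mathrm{R}_{EL/E(\theta_3)}\Pro^1 .
$$
Its geometric fibres are intersections of two planes in $\Pro^4$, hence nonempty linear spaces. So it is birational, and $W_s$ is rational over the cubic extension $E(\theta_3)$.

A del Pezzo surface of degree $4$ with a point over an extension of odd degree has a rational point \cite{Co77,Br78}. Thus $W_s(E)\neq\varnothing$.

Let $E'/E$ be finite. The surface $W_s$ becomes rational over an extension of $E'$ of odd degree, so $H^1(E',\Pic(\overline{W}_s))$ has odd order. For odd $p$, a $p$-group acting on the $16$ lines fixes one of them, and contracting this line gives a quintic del Pezzo surface, which is rational. So this cohomology group has no odd torsion either. Hence (H1) holds, and Theorem~\ref{known}(ii) applies.
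\end{proof}

\begin{proof}[Proof of Proposition~\ref{six}]
It remains to deduce (a) from (c). As is usual in such arguments (cf.\ \cite{BCSS85}), we compare the two projections of a fibre product.

Take $(u,v)\in S(\ka)$. Then $(Q(v),Q'(v))=s_0\,(q(u),q'(u))$ for some $s_0\in\ka$. Here $s_0\neq0$, because a rational base point of the pencil would give a section of $S$. Multiplying $q$ and $q'$ by $s_0$, we may assume that $W_1(\ka)\neq\varnothing$. So $(\eps_1,c_1c_1')=0$ in $\Br(L)$, and the condition of Lemma~\ref{twists} becomes $(\eps_1,s)=0$ in $\Br(EL)$.

This condition holds if $(\eps,s)=0$ in $\Br(E\otimes K)$. The converse is also true, since the corestriction of $(\eps_1,s)$ from $EL$ to $E(\theta_3)$ is $(\eps_1\eps_2,s)=(\eps_3,s)$. Put $M=K(\sqrt\eps)$ and
$$
T=\{\xi\in \mathrm{R}_{M/\ka}\Gm\ :\ N_{M/K}(\xi)\in\Gm\},\qquad \nu=N_{M/K}\colon T\to\Gm .
$$
For $E$ as in Lemma~\ref{twists} we have shown that
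\begin{equation}
\label{norm}
W_s(E)\neq\varnothing\iff s\in\nu(T(E)).
\end{equation}

The kernel of $\nu$ is the Weil restriction from $K$ of a one-dimensional torus, so it is $\ka$-rational. We claim that $T$ is $\ka$-rational too. Let $B$ be the \'etale algebra of the four points $Q=Q'=0$. Then $M$ is the algebra of the six lines joining them, and
$$
T(\kka)=\{(\xi_{ij})\ :\ \xi_{12}\xi_{34}=\xi_{13}\xi_{24}=\xi_{14}\xi_{23}\}.
$$
The formula $\xi_{ij}=\eta_i\eta_j$ defines a homomorphism $(\mathrm{R}_{B/\ka}\Gm)/\Gm\to T/\Gm$ of three-dimensional tori. It is injective because $\eta_i/\eta_j=\xi_{il}/\xi_{jl}$, so it is an isomorphism. Thus $T/\Gm$ is open in $\Pro^3_{\ka}$, and $T$ is $\ka$-rational by Hilbert's Theorem~90.

Let $\mathcal W\subset\Gm\times\Pro^4$ be the total space of the family $W_s$. Eliminating $s$ identifies it birationally with the hypersurface $q'Q=qQ'$ in $\Pro^4$. This hypersurface is generically a $\Gm$-torsor over $S$, so $\mathcal W\approx S\times\Pro^1$.

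Consider the integral variety $Z=\mathcal W\times_{\Gm}T$. By \eqref{norm} for $E=\ka(\mathcal W)$, the torsor $Z\to\mathcal W$ under $\ker\nu$ is generically trivial. Hence $Z\approx S\times\Pro^4$. By \eqref{norm} for $E=\ka(T)$, the generic fibre of $Z\to T$ has a rational point, so it is stably $\ka(T)$-rational by Lemma~\ref{twists}. Therefore $Z$ and $S$ are stably $\ka$-rational.
\end{proof}

\section{Del Pezzo surfaces of degree $2$}

In this section $X$ and $G$ are as in Theorem~\ref{main}, and $H$ is the image of $G$ in $\Aut(\XX)/\langle\gamma\rangle\subset\mathrm{PGL}_3(\kka)$. A \textit{homology} is a nontrivial element of $\mathrm{PGL}_3(\kka)$ conjugate to $\diag(1,1,\zeta)$. If it preserves the quartic, then the reflection $\diag(1,1,\zeta)$ preserves $F$, since $z$ does not divide $F$.

We use the classification of automorphism groups of smooth plane quartics \cite[Theorem 6.5.2]{Dol12}. It shows that $H$ is conjugate to a subgroup of the group of one of the following curves:
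$$
\begin{array}{ll}
x^3y+y^3z+z^3x=0, & \mathrm{PSL}_2(\F_7);\\
x^4+y^4+z^4=0, & \CG_4^2\rtimes\SG_3;\\
x^4+2\sqrt{-3}\,x^2y^2+y^4+z^4=0,\qquad & \CG_4\cdot\mathrm{SL}_2(\F_3),\text{ of order }48;\\
x^4+xy^3+yz^3=0, & \CG_9 .
\end{array}
$$
If $H$ contains $\CG_7$, $\CG_4^2$ or $\mathrm{SL}_2(\F_3)$, then the quartic itself is the first, second or third curve respectively. Elements of order $3$ are homologies in the last two groups, and are not in the first two. The first group contains no homology of order $4$.

\begin{lemma}
\label{groups}
One of the following holds:
\begin{itemize}
\item[(a)] a homology of order $3$ or $4$ generates a $\GG$-invariant subgroup of $H$;
\item[(b)] $H$ has a $\GG$-invariant subgroup $\CG_7$ or $\CG_4^2$;
\item[(c)] $H\cong\mathrm{PSL}_2(\F_7)$ or $H\cong\mathrm{SL}_2(\F_3)$;
\item[(d)] $H$ contains no homology of order greater than $2$, and is isomorphic to $Q_8$ or to a subgroup of $\SG_4$.
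\end{itemize}
\end{lemma}

\begin{proof}
First let $H$ be a $2$-group without homologies of order $4$. Elements of order $8$ occur only in the second group, and their squares are homologies. Abelian $2$-subgroups of $\mathrm{PGL}_3(\kka)$ are diagonalizable. So $\CG_2^3$ does not occur, and every $\CG_4\times\CG_2$ contains a homology of order $4$. Thus $H$ has no abelian subgroup of order $8$. It follows that $|H|\leqslant 8$ and (d) holds.

Now go through the four groups. A proper subgroup of the first lies in $\SG_4$ or in $\CG_7\rtimes\CG_3$, which gives (b) or (d).

In the second, the homologies of order $4$ generate three cyclic subgroups, any two of which generate $\CG_4^2$. If $H$ contains such a homology, we get (a) or (b). If it does not and $3$ divides $|H|$, then $H\cap\CG_4^2$ is trivial or $\CG_2^2$. So $H$ is $\CG_3$, $\SG_3$, $\AG_4$ or $\SG_4$.

In the third, the homologies of order $4$ are the generators of the centre. If $H$ contains them, we get (a). If it does not and $3$ divides $|H|$, then $H$ meets the normal Sylow $2$-subgroup in a trivial group, $\CG_2$ or $Q_8$. So $H$ is $\CG_3$, $\CG_6$ or $\mathrm{SL}_2(\F_3)$, and we get (a) or (c).

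Nontrivial subgroups of the fourth group satisfy (a).
\end{proof}

\subsection{Rational quotients and quadrics}

\begin{lemma}
\label{homology}
In case \textup{(a)} the quotient $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $n$ be the order of the homology. Its centre and axis are $\GG$-invariant. So over $\ka$ we can write $F=z^nl(x,y)+f(x,y)$, and the genus one fibration $(x:y)\colon X\dashrightarrow\Pro^1_{\ka}$ is $G$-equivariant.

Let $N\subset G$ be the preimage of the subgroup generated by the homology. It contains an element $(z,t)\mapsto(\zeta z,\pm t)$. The square of this element is nontrivial and has fixed points on the generic fibre. So $X/N$ is fibred into curves of genus $0$. The image of the curve $t=0$ is a $\GG$-invariant section, and Lemma~\ref{section} applies.
\end{proof}

Put $U=\{F=1\}\subset\A^3$. Then $U/\{\pm1\}$ is open in $X$, and $\Aut(\XX)$ is the stabilizer of $F$ in $\mathrm{GL}_3(\kka)$ modulo $\pm1$. The scalar $\ii$ represents $\gamma$, and reflections of order $2$ represent involutions of type $1$. If $\widehat G\subset\mathrm{GL}_3(\kka)$ is the preimage of $G$, then $X/G\approx U/\widehat G$.

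\begin{lemma}
\label{reflections}
Suppose that case \textup{(c)} holds, or that $G\cong\DG_8$ and all its involutions have type $1$. Then $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Let $R$ be generated by the reflections that lift the homologies in $H$. For $H\cong\mathrm{PSL}_2(\F_7)$, $\mathrm{SL}_2(\F_3)$, $\DG_8$ this is the group $G_{24}$, $G_4\times\CG_2$, $W(B_2)\times\CG_2$ respectively. Its ring of invariants is a polynomial ring with generators of degrees $(4,6,14)$, $(2,4,6)$, $(2,2,4)$, see \cite{ST54}. In each case $-1\in R$ and $R/\{\pm1\}=H$.

We have $R\subset\widehat G$. This is the assumption for $\DG_8$, and in case (c) it holds because $H$ is generated by elements of odd order.

The group $R$ is $\Gamma$-invariant, so the generators can be chosen over $\ka$. Being irreducible over $\kka$, the form $F$ is not a polynomial in two quadrics, so it can be taken as one of them. If $\gamma\notin G$, then $X/G\approx U/R\cong\A^2_{\ka}$. If $\gamma\in G$, then $X/G=\Pro^2/H$ is a weighted projective plane over $\ka$.
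\end{proof}

\begin{lemma}
\label{quadric}
Let $Q$ be a nondegenerate ternary quadratic form over $\ka$, and $\Sigma=\{Q=1\}\subset\A^3$. Let $A\subset\mathrm O(Q)(\kka)$ be a $\Gamma$-invariant subgroup whose image modulo $\pm1$ embeds in $\SG_3$. If $|A|$ is odd, then $\Sigma/A\approx\Sigma$. If $|A|$ is even, then $\Sigma/A$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Suppose that $A$ has a subgroup $A_3$ of order $3$. It is unique, so its axis is defined over $\ka$. Write $Q=bz^2+eN(\xi)$, where $N$ is the norm form of a quadratic \'etale algebra. The formula $(\xi,z)\mapsto(\xi^3/N(\xi),z)$ defines a map $\Sigma\dashrightarrow\Sigma$ over $\ka$. In coordinates over $\kka$ with $N=xy$ it is $(x^2/y,\,y^2/x,\,z)$, so it is the quotient by $A_3$.

Elements of $A$ have the form $(\lambda x,\lambda^{-1}y,\pm z)$ or $(\lambda y,\lambda^{-1}x,\pm z)$. They descend to the same maps with $\lambda^3$ in place of $\lambda$. Hence we may replace $A$ by $A/A_3$.

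Now $A\subset\langle-1,\tau\rangle$ for a reflection $\tau$ defined over $\ka$. Choose coordinates over $\ka$ with $Q=bz^2+n(x,y)$ and $\tau=\diag(1,1,-1)$. For $A=\langle\tau\rangle$, $\langle-\tau\rangle$, $\langle-1\rangle$, $\langle-1,\tau\rangle$ the field of invariants is $\ka(x,y)$, $\ka(x/y,z)$, $\ka(x/z,y/z)$, $\ka(x/y,z^2)$ respectively.
\end{proof}

\begin{corollary}
\label{Klein}
Let $V\subset G$ be a $\GG$-invariant subgroup of type $(12)$ such that $H/V$ embeds in $\SG_3$. If $|G/V|$ is even, then $X/G$ is $\ka$-rational. Otherwise $X/G$ is birational to the smooth quadric $X/V$.
\end{corollary}

\begin{proof}
Over $\kka$ we have $V=\{(\pm x:\pm y:\pm z:t)\}$ and $F=Q(x^2,y^2,z^2)$. The form $Q$ is nondegenerate since $F$ is irreducible. The span of $x^2,y^2,z^2$ is $\GG$-invariant. So $X/V$ is the quadric $t^2=Q$ over $\ka$, and Lemma~\ref{quadric} applies to $A=G/V$.
\end{proof}

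\begin{lemma}
\label{triangle}
In case \textup{(b)} the quotient $X/G$ is $\ka$-rational.
\end{lemma}

\begin{proof}
Over $\kka$ we have $F=u_1+u_2+u_3$, where the $u_i$ are $x^3y,y^3z,z^3x$ or $x^4,y^4,z^4$, and the subgroup from (b) is diagonal. In both cases $w=x^2y^2z^2$ satisfies $w^2=u_1u_2u_3$. Let $\Delta$ be the group of diagonal matrices fixing every $u_i$, and let $\Delta_0$ be the subgroup of index $2$ fixing $w$.

In the first case $\Delta_0=\pm\CG_7\subset\widehat G$. In the second, either $\Delta\subset\widehat G$, or $\widehat G\cap\Delta$ has index $2$ in $\Delta$ and does not contain $\ii$. Such a subgroup is the stabilizer of $x^2$, $y^2$, $z^2$ or $w$. The first three options single out one coordinate, so that (a) holds. We may therefore assume that $\Delta_0\subset\widehat G$.

Put $v_i=w/u_i$. Then $u_1=v_2v_3$, $u_2=v_1v_3$, $u_3=v_1v_2$ and $w=v_1v_2v_3$. So $U/\Delta_0$ is birational to
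$$
\Sigma=\{v_1v_2+v_1v_3+v_2v_3=1\}.
$$
The groups $\widehat G$ and $\Gamma$ permute the $u_i$ and multiply $w$ by $\pm1$. Hence they permute the $v_i$ up to a common sign. Thus $\Sigma$ is a quadric over $\ka$, and Lemma~\ref{quadric} applies to $\widehat G/\Delta_0$. The three coordinate points form a $\Gamma$-invariant set on the conic at infinity. So this conic has a $\ka$-point, and $\Sigma$ is $\ka$-rational.
\end{proof}

\subsection{$2$-groups}

The three birational models in this subsection and the next were obtained geometrically, for constant groups, in \cite[Section~4]{Tr18b}. We need their equations.

If $H$ contains an involution defined over $\ka$, we can choose coordinates over $\ka$ such that it acts by $z\mapsto-z$ and
\begin{equation}
\label{even}
F=az^4+g(x,y)z^2+f(x,y),\qquad a\neq0 .
\end{equation}
This quartic is smooth if and only if $f$ and $g^2-4af$ have no multiple roots.

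\begin{lemma}
\label{2groups}
Let $G$ have type $(2)$, $(5)$, $(6)$, $(7)$, $(9)$, $(10)$ or $(11)$. Then $X/G$ is birational to a conic bundle $S$ with $r(S)\leqslant4$. If $|G|=8$, then $S$ is not pointless. If $S$ has property \textup{(S)}, then $G$ has type $(2)$, or is non-constant of type $(10)$.
\end{lemma}

\begin{proof}
The group $G$ has a unique involution $\iota$ of type $1$, which is therefore central and defined over $\ka$. Use \eqref{even}, and put $v=z^2+g/(2a)$ and $h=f-g^2/(4a)$. Then $X/\langle\iota\rangle$ is birational to the conic bundle
$$
S_0\colon\quad t^2-av^2=h(x,y),
$$
with singular fibres over the four roots of $h$.

Every element of $G$ acts as $(\phi(x,y):z:\pm t)$, where $\phi\in\mathrm{GL}_2(\kka)$ preserves $g$ and $f$. For an element outside $\langle\iota\rangle$, the matrix $\phi$ is conjugate to $\diag(1,-1)$ or $\diag(\ii,-\ii)$. In the corresponding coordinates $h$ is a form in $x^2$ and $y^2$. Having no multiple roots, it does not vanish at the fixed points of $\phi$. So $A=G/\langle\iota\rangle$ acts faithfully on the base and freely on the roots of $h$.

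The group $A$ is trivial, $\CG_2$ or $\CG_2^2$. Outside the branch locus of $\Pro^1\to\Pro^1/A\cong\Pro^1_{\ka}$, the quotient $S=S_0/A$ is smooth and has the same geometric fibres as $S_0$. So its singular fibres lie over the images of the roots of $h$ or over the branch points. The numbers of such points are $4+0$, $2+2$ and $1+3$ respectively. Thus $r(S)\leqslant4$. If $|A|=4$, the roots of $h$ map to one $\ka$-point, and the node of the fibre over it is a smooth $\ka$-point of $S$.

Suppose that $S$ has property (S) and $A$ is nontrivial. By Theorem~\ref{CBrat} and Corollary~\ref{orbits} there is a $\Gamma$-orbit of three singular fibres. So $|A|=4$, and $\Gamma$ is transitive on the branch points. It is then transitive on the three subgroups of order $4$ in $G$. This is impossible for constant $G$. It is also impossible for types $(9)$ and $(11)$, where exactly one of these subgroups has type $(5)$.
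\end{proof}

\begin{lemma}
\label{type3}
Let $G$ have type $(3)$, with $F$ as in \eqref{even}. Then $X/G$ is birational to the del Pezzo surface of degree $2$
$$
Y\colon\quad T^2=(w^2-g)^2-4af ,
$$
which has the $\ka$-points $p_\pm=(0:0:1:\pm1)$ in coordinates $(x:y:w:T)$. If $Y$ satisfies \textup{(H1)}, then it is stably $\ka$-rational.
\end{lemma}

\begin{proof}
The quotient has coordinates $x$, $y$, $m=z^2$ and $w=t/z$, subject to $am^2+(g-w^2)m+f=0$. Putting $T=2am+g-w^2$ gives $Y$. It is smooth by the criterion after \eqref{even}.

Assume (H1). If $Y$ is not minimal, apply Theorems~\ref{ratcrit}, \ref{known}(ii) and~\ref{TY} to a minimal model. So let $Y$ be minimal. The equations $f=0$, $T=w^2-g$ define a $\Gamma$-invariant set of four $(-1)$-curves. By Theorem~\ref{TY} there is a conic bundle $u\colon Y\to\Pro^1_{\ka}$, and $r(Y)=6$. The Picard number of $Y$ is $2$, and the Geiser involution of $Y$ interchanges its two conic bundle structures. Hence one of the involutions
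$$
\iota=(x:y:-w:T),\qquad\sigma=(x:y:-w:-T)
$$
preserves the fibration $u$.

Together with the anticanonical map, $u$ maps $Y$ birationally onto a surface $\Psi=0$ of bidegree $(2,2)$ in $\Pro^1\times\Pro^2$. The discriminant of $\Psi$ with respect to $u$ defines the branch quartic, which does not pass through $(0:0:1)$. So the coefficient of $w^2$ in $\Psi$ has two distinct roots, namely $u(p_+)$ and $u(p_-)$. Place them at $0$ and $\infty$. After division by $u$ the equation becomes
$$
w^2+w\Lambda+\Phi=0 ,
$$
where $\Lambda$ and $\Phi$ are a linear and a quadratic form in $x,y$, with coefficients in the span of $1$, $u$, $u^{-1}$.

Suppose that $\iota$ preserves the fibration. It fixes $p_\pm$, so the conics over $0$ and $\infty$ are invariant under $w\mapsto-w$. Their equations do not contain $w^2$. So each is either divisible by $w$ or independent of $w$, and both conics are singular. The determinant of $\Psi$ has degree $6$ in $u$, so these are two of the six singular fibres. This contradicts Corollary~\ref{orbits}.

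Therefore $\sigma$ preserves the fibration. It interchanges $p_+$ and $p_-$, so it acts by $u\mapsto b/u$ with $b\in\ka^*$. Invariance of the equation forces it to have the form
\begin{equation}
\label{22}
w^2+2(u-b/u)\,wl+\Phi_0+(u+b/u)\,\Phi_1=0,
\end{equation}
with $l,\Phi_0,\Phi_1\in\ka[x,y]$. The substitution $w=w'+2bl/u$ turns this into
\begin{equation}
\label{22special}
(w'^2+4bl^2+\Phi_0)+(u+b/u)(2w'l+\Phi_1)=0 .
\end{equation}
This is a conic bundle of the form \eqref{special}, and Proposition~\ref{six} applies.
\end{proof}

\subsection{The groups $\CG_3$ and $\SG_3$}

Let $G\cong\CG_3$ or $G\cong\SG_3$, and let its subgroup $N$ of order $3$ have type $(4)$. Over $\kka$, in suitable coordinates, $N$ acts as in Table~\ref{table} and
$$
F=(x^3+y^3)z+Ax^2y^2+Bxyz^2+Cz^4 ,
$$
see \cite[Theorem 4.1]{Tr18b}. This quartic is smooth along $xyz=0$ if and only if $AC\neq0$. The point $(0:0:1)$ is the only fixed point of $N$ in $\Pro^2$ off the quartic. So this point and the line $z=0$ are $\GG$-invariant, and over $\ka$ we can write
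\begin{equation}
\label{order3}
F=cz+An^2+Bnz^2+Cz^4 .
\end{equation}
Here $n$ and $c$ are binary forms over $\ka$, proportional to the forms $xy$ and $x^3+y^3$ above. Their Jacobian $c'$ is proportional to $x^3-y^3$. Hence $c^2-dc'^2=en^3$ for some $d,e\in\ka^*$. Put
$$
Q_1=\lambda^2-ens,\qquad Q_2=n\lambda+An^2+Bns+Cs^2 .
$$

\begin{lemma}
\label{type4}
The quotient $X/N$ is birational to the del Pezzo surface of degree $4$
$$
W=\{d\mu^2=Q_1(\lambda,n,s),\ \ t^2=Q_2(\lambda,n,s)\}\subset\Pro^4 .
$$
If $G\cong\SG_3$ has involutions of type $1$, then $X/G$ is $\ka$-rational. If $G$ has type $(8)$, then $X/G$ is birational to the conic bundle $S=\{Q_1=du^2Q_2\}$. This surface is not pointless, and $r(S)\in\{0,2,4,6\}$.
\end{lemma}

\begin{proof}
Put $\lambda=zc/n$, $\mu=zc'/n$ and $s=z^2$. The group $N$ acts freely on the open set $nz\neq0$ of $X$, and these functions identify its quotient with the open set $ns\neq0$ of $W$. Since $AC\neq0$, the conics $Q_1$ and $Q_2$ are smooth and do not meet on $ns=0$. So $W$ is smooth along $ns=0$. Thus, given $AC\neq0$, smoothness of $X$ is equivalent to smoothness of $W$, that is, to transversality of the two conics.

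An involution of $\SG_3$, normalized to fix $z$, is a reflection in $x,y$. It fixes $n$ and $c$ and negates $c'$. If it has type $1$, it acts on $W$ by $\mu\mapsto-\mu$. The quotient is then the smooth quadric $t^2=Q_2$, which has the $\ka$-point $n=s=t=0$.

If it has type $2$, it acts by $(\mu,t)\mapsto(-\mu,-t)$, and $u=\mu/t$ gives the model $S$. The fibres over $0$ and $\infty$ are smooth conics with $\ka$-points. The at most six singular fibres are paired by $u\mapsto-u$, so $r(S)$ is even.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proposition}
\label{upper}
If $G$ is not in Table~\ref{table}, then $X/G$ is $\ka$-rational. Properties marked $-$ in the table never occur, and those marked $*$ do not occur for constant $G$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{homology}, \ref{reflections} and~\ref{triangle}, for the first claim we may assume case (d) of Lemma~\ref{groups}.

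Let $\gamma\in G$. If $H$ is $\CG_2^2$, $\AG_4$ or $\SG_4$, then Corollary~\ref{Klein} applies. Otherwise $\Pro^2$ has a $\GG$-invariant point. For a nontrivial $2$-group take the centre of the unique central involution, and for $\CG_3$ and $\SG_3$ take the fixed point of $\CG_3$ off the quartic. Blow up this point. The exceptional curve is a section of the projection from it, so $X/G=\Pro^2/H$ is $\ka$-rational by Lemma~\ref{section}.

Let $\gamma\notin G$, so that $G\cong H$. An element of order $4$ in $H$ is $\diag(\ii,-\ii,1)$ in suitable coordinates, and this matrix preserves $F$ by \eqref{even}. So its lift is as in $(5)$ or $(6)$, and the square of the lift has type $1$. The type $1$ lifts of the involutions of a subgroup $\CG_2^2\subset H$ generate a group $\CG_2^2$. So every $\CG_2^2\subset G$ has three involutions of type $1$ or exactly one. It follows that $G$ is in the table if it is cyclic, $\CG_2^2$, $Q_8$ or $\AG_4$.

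Three groups remain. Lemma~\ref{type4} covers $\SG_3$. In $\SG_4$ the involutions of the normal subgroup $\CG_2^2$ are conjugate, so they have type $1$, and Corollary~\ref{Klein} applies. In $\DG_8$ there are two classes of noncentral involutions. If both have type $2$, then $G$ has type $(9)$. If both have type $1$, use Lemma~\ref{reflections}. Otherwise $G$ has a unique subgroup of type $(12)$, and Corollary~\ref{Klein} applies.

We turn to the signs. For types $(12)$ and $(13)$ the quotient is birational to a smooth quadric by Corollary~\ref{Klein}, so it is pointless or $\ka$-rational. The other restrictions in column (S) follow from Lemma~\ref{2groups}. The signs $-$ in column (P) follow from Lemmas~\ref{2groups}, \ref{type3} and~\ref{type4}. Finally, a constant group of type $(7)$ contains a constant subgroup $G'$ of type $(3)$. The surface $X/G'$ is not pointless and dominates $X/G$.
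\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Only sufficiency needs proof. For groups outside the table and for types $(12)$ and $(13)$ use Proposition~\ref{upper}. For type $(3)$ use Lemma~\ref{type3}. For type $(4)$ use Lemma~\ref{type4} and Theorem~\ref{known}(ii). For type $(8)$ apply Lemma~\ref{four} or Proposition~\ref{six} to the conic bundle of Lemma~\ref{type4}, according as $r(S)\leqslant4$ or $r(S)=6$. For the remaining types use Lemmas~\ref{2groups} and~\ref{four}.
\end{proof}

\section{Examples}

It remains to realize the signs $+$ and $*$ in Table~\ref{table} and to prove Theorem~\ref{newsurfaces}. For types $(5)$, $(6)$, $(7)$, $(9)$, $(10)$ and $(11)$, the quotients provided by Theorem~\ref{Trepalin} have property (N) by Lemma~\ref{2groups}. All examples below are over $\Q$, and the groups are constant unless we say otherwise.

\subsection{$2$-groups and $\AG_4$}

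\begin{example}[Property (P)]
Let $X$ be the pointless surface $t^2+x^4+y^4+z^4=0$. Sign changes and cyclic permutations of $x,y,z$ generate a group $\AG_4$. By Corollary~\ref{Klein}, the quotient $X/\AG_4$ is birational to a quadric without real points. So the quotients by all subgroups of $\AG_4$ are pointless. This covers types $(1)$, $(2)$, $(4)$, $(12)$ and $(13)$.

Now let $G$ be generated by $(x:y:-z:t)$ and one of the elements
$$
(y:-x:z:t),\qquad(y:-x:z:-t),\qquad(\ii y:-\ii x:z:-t).
$$
Then $G$ is $\Gamma$-invariant of type $(5)$, $(6)$ or $(7)$, and is non-constant in the last case. The function $p=(x^2-y^2)/(2xy)$ is invariant. The function $(x^2+y^2)/(2xy)$ is anti-invariant, and its square is $p^2+1$. Each of $t/(2xy)$ and $z^2/(2xy)$ is invariant or anti-invariant, so its square is a sum of squares in $\Q(X/G)$. The equation of $X$ reads
$$
\left(\frac{t}{2xy}\right)^2+\left(\frac{z^2}{2xy}\right)^2+p^2+\frac12=0 .
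$$
Hence $-1$ is a sum of squares in $\Q(X/G)$, and smooth models of $X/G$ have no real points.
\end{example}

\begin{example}[Types $(2)$ and $(10)$]
For the surface $t^2=-z^4+xy(x^2-y^2)$, the quotient by $z\mapsto-z$ is $t^2+v^2=xy(x^2-y^2)$. It has property (N) by Corollary~\ref{orbits}.

Let $X$ be $t^2=-3z^4+h$, where $h=y(x^3-2y^3)$. The quotient by $z\mapsto-z$ is birational to $t^2+3v^2=x^3-2$. It has property (S) by Theorem~\ref{known}(i).

Take the subgroup $\CG_2^2\subset\mathrm{PGL}_2(\overline\Q)$ that permutes the roots of $h$ by double transpositions. Its preimage $Q_8\subset\mathrm{SL}_2(\overline\Q)$ preserves $h$ and defines a non-constant group $G$ of type $(10)$. The invariants of $Q_8$ are generated over $\Q$ by $h$, another quartic $h'$ and a sextic $J$, with $J^2=h^3P(h'/h)$ for a cubic $P$. The functions $h'/h$, $tJ/h^2$ and $z^2J/h^2$ identify $X/G$ birationally with $y^2+3z^2=P(x)$. The roots of $P$ are the branch points of $\Pro^1\to\Pro^1/\CG_2^2$, so $\Gamma$ permutes them as it permutes the roots of $x^3-2$. Thus $X/G$ has property (S) by Theorem~\ref{known}(i).
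\end{example}

In the remaining examples of property (S) we have $K=\Q(\sqrt[3]2)$. Put $\eta=\sqrt[3]2-1$. This is not a square in $K$, since it reduces to $2\in\F_5$ under $\sqrt[3]2\mapsto3$. As $-3$ is not a square in $K$ either, $\eta$ is not a square in $K(\sqrt{-3\eta})$. So a conic bundle \eqref{special} for which
\begin{equation}
\label{data}
K=\Q(\sqrt[3]2),\qquad\eps\equiv\eta,\qquad\delta\equiv-3\eta\pmod{K^{*2}}
\end{equation}
has $r=6$. Since $D\equiv-3$, it satisfies condition (c) of Proposition~\ref{six}.

\begin{example}[Property (S) for types $(1)$ and $(3)$]
In \eqref{22} take
$$
b=\tfrac7{48},\qquad l=x,\qquad\Phi_0=\tfrac12y^2+2xy-\tfrac73x^2,\qquad\Phi_1=y^2+2x^2 .
$$
The discriminant with respect to $u$ is $(w^2+\Phi_0)^2-4b(\Phi_1^2-4w^2x^2)$. It equals $(w^2-g)^2-4f$, where
$$
g=-\tfrac16(3y^2+12xy-7x^2),\qquad f=\tfrac7{48}(y^4+6x^2y^2+8x^3y-3x^4).
$$
The forms $f$ and $g^2-4f=\Phi_0^2-\frac7{12}\Phi_1^2$ have no multiple roots. So \eqref{22} is birational to the del Pezzo surface $Y$ of Lemma~\ref{type3}, a model of the quotient of $t^2=z^4+gz^2+f$ by a group of type $(3)$. Multiplying its equation by $36$ shows that $Y$ is the surface \eqref{newDP}.

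Put $\theta=u+b/u$ and $\tau=-\theta-\frac12$. Then \eqref{22special} becomes
$$
(w'+\theta x)^2-(\tau^2+3\tau+3)x^2+2xy-\tau y^2=0 ,
$$
with determinant $(\tau+1)^3-2$. At the root $\tau=\eta$ we have $\eps=\eta$ and
$$
\delta=\theta^2-4b=\eta^2+\eta-\tfrac13=-\tfrac13\eta^3 .
$$
So \eqref{data} holds. Since $Y(\Q)\neq\varnothing$, the surface $Y$ is stably $\Q$-rational by Proposition~\ref{six}. Together with Theorem~\ref{CBrat}, this proves Theorem~\ref{newsurfaces} for \eqref{newDP}.
\end{example}

\subsection{The groups $\CG_3$ and $\SG_3$}

In \eqref{order3} take $n=x^2+xy+y^2$ and $c=\kappa\,xy(x+y)$. The elements $(y:-x-y:z:t)$ and $(y:x:z:-t)$ generate a group $\SG_3$ of type $(8)$. The identity
$$
27\big(xy(x+y)\big)^2+\big((x-y)(2x+y)(x+2y)\big)^2=4n^3
$$
shows that, after rescaling $c'$, we have $d=-3$ and $e=4\kappa^2/27$. Completing squares gives
$$
Q_1-\theta Q_2\cong\Big\langle1,\,-\theta C,\,-\frac{P(\theta)}{4\theta C}\Big\rangle,\qquad P(\theta)=C\theta^2(\theta+4A)-(B\theta+e)^2 .
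$$
By the proof of Lemma~\ref{type4}, the surface $X$ is smooth if $AC\neq0$ and $P$ has no multiple roots.

Let $C=C_0^2$. Then $X/\SG_3$ is the conic bundle with class
$$
\big(-3,\,-P(-3u^2)\big),
$$
and in the notation of Section~\ref{sixsection} it has $\eps\equiv\theta$ and $\delta\equiv-3\theta$. To describe $X/\CG_3$, put $t=C_0s+vn$ on $W$. The second equation of $W$ gives $\lambda=(v^2-A)n+(2C_0v-B)s$. Substituting this into the first one shows that $X/\CG_3$ is the conic bundle with class
$$
\big(-3,\ e^2-4e(v^2-A)(2C_0v-B)\big).
$$
No quotient is pointless, since $(0:0:1:C_0)\in X(\Q)$.

\begin{example}[Property (N) for types $(1)$, $(3)$, $(4)$, $(8)$]
Let $X$ be
$$
t^2=z^4+18xy(x+y)z+7n^2 .
$$
Then $e=48$ and $P=(\theta-8)(\theta+12)(\theta+24)$. The class of $X/\CG_3$ is $\big(-3,\,-384(v+1)(v+2)(v-3)\big)$, so $r=4$ and all singular fibres are defined over $\Q$. For $X/\SG_3$ the singular fibres lie over $u^2=-\frac83,\,4,\,8$. So $r=6$, and two of these fibres are defined over $\Q$. By Corollary~\ref{orbits} neither quotient satisfies (H1).

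For a subgroup $\CG_2\subset\SG_3$, the map $X/\CG_2\to X/\SG_3$ has degree $3$. For our surfaces $H^1(\ka',\Pic)$ is the unramified Brauer group modulo $\Br(\ka')$, and for $X/\SG_3$ it is killed by $2$. By restriction and corestriction it embeds into the corresponding group for $X/\CG_2$. So $X/\CG_2$ has property (N). By Lemma~\ref{type3} this also gives an example of type $(1)$.
\end{example}

\begin{example}[Property (S) for types $(4)$ and $(8)$]
Let $X$ be
$$
t^2=9z^4-18nz^2+36xy(x+y)z+21n^2 .
$$
Then $e=192$ and $P=9\big((\theta+16)^3-2\cdot16^3\big)$.

In the coordinate $x=v+1$, the class of $X/\CG_3$ is $\big(-3,\,-4608(x^3-24x-48)\big)$. This cubic is irreducible and $x^3-24x-48$ has discriminant $-3\cdot48^2$. So $X/\CG_3$ has property (S) by Theorem~\ref{known}(i).

In the coordinate $x=u/4$, the class of $X/\SG_3$ is $\big(-3,\,(3x^2-1)^3+2\big)$. So $X/\SG_3$ is birational to \eqref{newCB}. Since $16\eta$ is a root of $P$, condition \eqref{data} holds. By Proposition~\ref{six} this surface is stably $\Q$-rational. By Theorem~\ref{CBrat} it is not birational to a smooth projective surface with $K^2\geqslant3$.
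\end{example}

This completes the proofs of Theorems~\ref{main} and~\ref{newsurfaces}.

\end{document}
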